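\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[Attracting orbits and tori in the Brusselator system]{Attracting periodic orbits and quasi-periodic tori in the Brusselator system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
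\begin{abstract}
We consider the Brusselator on an interval, with homogeneous Dirichlet conditions and the source $A\sin x$. For every $A>0$ we find ranges of the other parameters in which it has an exponentially attracting periodic orbit, and ranges in which it has an exponentially attracting two-dimensional torus. For uncountably many parameter values the flow on the torus is quasi-periodic. We also prove that a Hopf bifurcation occurs for every $A$ and every diffusion rate of the first species, once the second species diffuses slowly enough. The proofs are analytic.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the long time behaviour of the Brusselator reaction--diffusion system
\begin{equation}\label{eq:PDE}
\begin{cases}
u_t=d_1u_{xx}-(B+1)u+u^2v+A\sin x, & x\in(0,\pi),\\
v_t=d_2v_{xx}+Bu-u^2v, & x\in(0,\pi),\\
u=v=0, & x\in\{0,\pi\}.
\end{cases}
\end{equation}
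Here $u,v$ are the concentrations of two intermediate products of an autocatalytic reaction, and $d_1,d_2,A,B$ are positive. The phase space is $Y=C_0\times C_0$, where $C_0$ consists of the continuous functions on $[0,\pi]$ which vanish at both ends. We call a compact invariant set \emph{exponentially attracting} if there are $C,c>0$ such that every solution starting in some neighbourhood of the set in $Y$ is within distance $Ce^{-ct}$ of it at time $t$.

When the source is constant and the boundary conditions admit a constant steady state, bifurcations can be analysed one Fourier mode at a time, see \cite{AN,MW}. Problem \eqref{eq:PDE} has no such state, and as far as we know its periodic orbits have been obtained only with computer assistance. For $A=d_1=1$ and $d_2=1/64$, Arioli \cite{Ar} proved a Hopf bifurcation at $B=2.6992\ldots$, continued the periodic orbits up to $B=2.7418\ldots$, and found one more at $B=3$. Bana\'skiewicz, Kalita and Zgliczy\'nski \cite[Theorem 1.1]{BKZ} proved that there is a periodic orbit for $(d_1,d_2,A,B)=(0.2,0.02,1,2)$, and treated finitely many other quadruples. Neither paper proves that an orbit is attracting. The $C^1$ integration algorithm of \cite{Ba} has been applied to two scalar equations, and attraction for \eqref{eq:PDE} is listed there as future work. Attracting two-dimensional tori appear in simulations with small diffusion, and their existence is stated as an open problem in \cite[Section 1]{BKZ}.

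We obtain attracting orbits and attracting tori for every $A$.

\begin{theorem}\label{th:orbit}
For every $A>0$ there are $K,d_*>0$ with the following property. If
\begin{equation}\label{eq:range}
0<d_1<d_*,\qquad \exp(-d_1^{-1/3})\le d_2\le d_1^K,
\end{equation}
then for all $B$ in a nonempty open interval the system \eqref{eq:PDE} has a positive, nonconstant, exponentially attracting periodic orbit. As $d_1\to0$, both $B-1$ and the angular frequency of the orbit equal $(9A^2d_1/2)^{1/3}(1+o(1))$.
\end{theorem}

\begin{theorem}\label{th:torus}
Let $A>0$. The constants $K,d_*$ can be chosen so that, under \eqref{eq:range}, the following also holds.
\begin{enumerate}
\item For all $B$ in a nonempty open interval, \eqref{eq:PDE} has an exponentially attracting invariant two-dimensional torus of class $C^{10}$, consisting of positive solutions.
\item There is an open set $\mathcal I\subset(0,d_*)$, accumulating at $0$ and independent of $d_2$, such that for $d_1\in\mathcal I$ there is an interval of $B$ on which such a torus coexists with an exponentially attracting periodic orbit. For uncountably many $B$ in this interval the flow on the torus is conjugate to an irrational linear flow. Moreover, for every $N$ there is $B$ in this interval for which the torus contains a periodic orbit of minimal period greater than $N$.
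\end{enumerate}
\end{theorem}

For existence alone, two parameters can be prescribed and only $d_2$ has to be small. We say that a \emph{Hopf bifurcation} occurs at a parameter value if, along a sequence of parameters tending to it, there are positive nonconstant periodic orbits which converge to a steady state.

\begin{theorem}\label{th:Hopf}
Let $A>0$.
\begin{enumerate}
\item For every $d_1>0$ and all sufficiently small $d_2>0$, a Hopf bifurcation with respect to $B$ occurs in the interval
\[
1+d_1<B<\Big(\sqrt{1+d_1}+\frac{\sqrt3\,A}{2(1+d_1)}\Big)^2.
\]
\item For every $B>1$ and all sufficiently small $d_2>0$, a Hopf bifurcation with respect to $d_1$ occurs in the interval $0<d_1<B-1$.
\end{enumerate}
\end{theorem}

Thus periodic orbits occur for every pair $(A,d_1)$ and for every pair $(A,B)$ with $B>1$, including all the pairs used in \cite{Ar,BKZ}. Our smallness thresholds are not explicit. For this reason we do not recover the particular orbits of those papers, and we do not decide whether they attract. Our tori have $d_2\ll d_1$, whereas the simulation in \cite{BKZ} has $d_1=d_2$.

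The mechanism behind Theorems \ref{th:orbit} and \ref{th:torus} is the following. For small diffusion the steady state first becomes unstable in two boundary layers of width $d_1^{1/3}$. Each layer is governed by a complex harmonic oscillator, for which the Hopf bifurcation can be computed explicitly. The layers interact through an exponentially small complex coefficient. Its argument winds infinitely many times as $d_1\to0$, so we can select the type of coupling.

Several tools are borrowed. Computing an eigenvalue splitting from Green's formula at the midpoint is classical for double wells \cite{Ha}. Excluding spectrum by passing to a complex Airy operator is familiar from \cite{Al}. The reduced system, a pair of coupled Hopf normal forms, is well studied, and it is known that such systems can have two-frequency motions \cite{AEK}. We prove the facts about it that we need.

In Section \ref{sec:steady} we construct the steady state and reduce its linearization to a scalar operator. Section \ref{sec:proof} contains the proofs of Theorems \ref{th:orbit} and \ref{th:torus}, and Section \ref{sec:other} that of Theorem \ref{th:Hopf}. Two explicit computations are postponed to Section \ref{sec:comp}.

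\section{The steady state and its linearization}\label{sec:steady}
In this section we compare \eqref{eq:PDE} with its formal limit $d_2=0$. Put
\[
S=\sin x,\qquad a=\frac{A}{1+d_1},\qquad U=aS,\qquad \theta=\frac{\sqrt{d_2}}{d_1}.
\]
The limit problem has the steady state $(U,B/U)$, which is singular at the boundary. Constants $C,c>0$ are uniform for bounded $d_1$ and for $A,B$ in compact subsets of $(0,\infty)$. We write $\norm{\cdot}$ for the $L^2$ norm and $\pair fg=\int fg$, without conjugation. We often use Hardy's inequality $\norm{f/S}\le C\norm{f'}$ for $f\in H^1_0(0,\pi)$.

\subsection{The steady state}
\begin{lemma}\label{lem:steady}
If $\theta$ is small, then \eqref{eq:PDE} has a positive steady state $(u,v)$ which is symmetric about $\pi/2$, depends analytically on the parameters, and satisfies
\begin{equation}\label{eq:steady}
|u-U|\le C\theta S,\qquad v\le\frac{CS}{S^2+\sqrt{d_2}},\qquad |uv-B|\le C\min\{1,\theta/S^2\}.
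\end{equation}
\end{lemma}
\begin{proof}
We work in the space of functions $f=Sg$ with $g\in C([0,\pi])$, with the norm $\norm f_*=\max|g|$. For $\norm{u-U}_*\le a/2$ let $R_u=(-d_2\partial_x^2+u^2)^{-1}$, with Dirichlet conditions. Put $\ell^4=Nd_2$, $r=S^2+\ell^2$ and $w_j=Sr^{-j}$. For $j=1,2$ we have
\[
-w_j''=2jS\big(3\ell^2-(2j-1)S^2\big)r^{-j-2}\cos^2x+S\big(\ell^2-(2j-1)S^2\big)r^{-j-1}.
\]
Where $S\ge\ell/2$, we have $u^2w_j\ge a^2w_{j-1}/20$ and $d_2|w_j''|\le CN^{-1}w_{j-1}$. We fix $N$ so that the second bound is at most half of the first. Where $S\le\ell/2$, we have $-d_2w_j''\ge cw_{j-1}$. The maximum principle gives
\begin{equation}\label{eq:barrier}
R_uw_{j-1}\le Cw_j,\qquad j=1,2.
\end{equation}
Hence $v[u]=BR_uu$ satisfies $0<v[u]\le Cw_1$. Since
\[
v[u]-v[\tilde u]=R_u\big[(B-(u+\tilde u)v[\tilde u])(u-\tilde u)\big],
\]
we also get $|v[u]-v[\tilde u]|\le C\norm{u-\tilde u}_*w_1$.

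Adding the two stationary equations, we see that $(u,v[u])$ is a steady state exactly when
\[
u=U+\frac{d_2}{d_1}\big((1-d_1\partial_x^2)^{-1}-I\big)v[u].
\]
The operator $(1-d_1\partial_x^2)^{-1}$ does not increase $\norm{\cdot}_*$, and $(d_2/d_1)\norm{w_1}_*\le C\theta$. So the right-hand side is a contraction with values within $C\theta$ of $U$. Its fixed point is symmetric by uniqueness, and analytic by the implicit function theorem. Finally,
\[
(-d_2\partial_x^2+u^2)(v-Bw_1/a)=Bu(1-uw_1/a)+d_2Bw_1''/a=O(\theta w_0+\ell^2w_1).
\]
By \eqref{eq:barrier}, $|v-Bw_1/a|\le C(\theta w_1+\ell^2w_2)$. Thus $|uv-B|\le C(\theta+\ell^2/r)$, and $\ell^2\le C\theta$.
\end{proof}

From now on $(u,v)$ denotes this steady state. The next lemma gives the positivity asserted in all three theorems.

\begin{lemma}\label{lem:positive}
A solution $(\tilde u,\tilde v)$ which is defined for all $t\in\R$ and stays within distance $cd_2^{1/4}$ of $(u,v)$ in $Y$ is positive in $(0,\pi)$.
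\end{lemma}
\begin{proof}
For small $c$ we have $|\tilde u\tilde v-uv|\le1/2$. As $u\le\frac32AS$, this gives $d_1u''+(\tilde u\tilde v-B-1)u\le-u/6$. By parabolic smoothing, $|\tilde u|+|\tilde v|\le Mu$ for some $M$ and all $t$. Comparison yields $\tilde u(t)\ge-Me^{-(t-t_0)/6}u$, and letting $t_0\to-\infty$ we get $\tilde u\ge0$. Comparison with negative multiples of $e^{-d_2(t-t_0)}S$ then gives $\tilde v\ge0$. The strong maximum principle ends the proof.
\end{proof}

\subsection{Reduction to a scalar operator}
A perturbation $X=(\phi,\psi)$ of the steady state satisfies
\begin{equation}\label{eq:pert}
\dot X=\LL X+\mathcal N(X),\qquad
\LL=\begin{pmatrix}d_1\partial_x^2-1+k&u^2\\-k&d_2\partial_x^2-u^2\end{pmatrix},\qquad k=2uv-B,
\end{equation}
where $\mathcal N(X)=(v\phi^2+2u\phi\psi+\phi^2\psi)\,\mathbf e$ and $\mathbf e=(1,-1)$. In $L^2\times L^2$, the operator $\LL$ is a negative self-adjoint operator plus a perturbation of norm at most $C$. So in the half-plane $\Re\lambda\ge0$ we only need to study $|\lambda|\le C$.

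For $\lambda$ in the closed sector $\Sigma=\{|\arg\lambda|\le3\pi/4\}\cup\{0\}$ define
\begin{align*}
R&=(\lambda-d_2\partial_x^2+u^2)^{-1},& T(\lambda)&=\lambda+1-d_1\partial_x^2-(I-u^2R)k,\\
h_\lambda&=\frac{U^2}{\lambda+U^2},& T_0(\lambda)&=\lambda+1-d_1\partial_x^2-B(1-h_\lambda).
\end{align*}
The equation $(\lambda-\LL)(\phi,\psi)=(f,g)$ is equivalent to
\begin{equation}\label{eq:Schur}
T(\lambda)\phi=f+u^2Rg,\qquad\psi=R(g-k\phi).
\end{equation}
Similarly, the eigenfunctions of the transpose $\LL^t$ are given by $T(\lambda)^t\phi^*=0$ and $\psi^*=Ru^2\phi^*$.

Suppose that $e\in H_0^1$ solves $(\lambda-d_2\partial_x^2+u^2)e=d_2f_0''+uf_1+f_2$. Testing with $\bar e$, and using $|\lambda t+t'|\ge c(|\lambda|t+t')$ for $t,t'\ge0$, we get
\begin{equation}\label{eq:energy}
|\lambda|^{1/2}\norm e+\norm{ue}\le C\big(\sqrt{d_2}\norm{f_0'}+\norm{f_1}+|\lambda|^{-1/2}\norm{f_2}\big).
\end{equation}
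For $\lambda=0$ we use this only with $f_2=0$. The same test shows that $\norm R\le C/d_2$.

\begin{lemma}\label{lem:compare}
For $\lambda\in\Sigma$ and $f\in H_0^1$, the function $e=Ru^2f-h_\lambda f$ satisfies
\begin{equation}\label{eq:e}
|\lambda|^{1/2}\norm e+\norm{ue}\le C\theta\norm{f'}.
\end{equation}
Moreover, $\norm{T(\lambda)-T_0(\lambda)}_{H^1_0\to H^{-1}}\le C\theta$.
\end{lemma}
\begin{proof}
We have $|h_\lambda|\le C$ and $|h_\lambda'|\le C/S$, so $\norm{(h_\lambda f)'}\le C\norm{f'}$. Also
\[
(\lambda-d_2\partial_x^2+u^2)e=d_2(h_\lambda f)''+(u^2-U^2)(1-h_\lambda)f.
\]
Now \eqref{eq:e} follows from \eqref{eq:energy} and \eqref{eq:steady}. Next,
\[
\pair{(T-T_0)\phi}{f}=-\pair{(k-B)(1-h_\lambda)\phi}{f}+\pair{k\phi/u}{ue}.
\]
Since $|k-B|\le C\min\{1,\theta/S^2\}$, Hardy's inequality bounds both terms by $C\theta\norm{\phi'}\norm{f'}$.
\end{proof}

\section{Proof of the existence of attracting orbits and tori}\label{sec:proof}
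In this section we prove Theorems \ref{th:orbit} and \ref{th:torus}.

\subsection{Overview of the proof}
We first find two critical eigenvalues of $\LL$, one even and one odd with respect to $\pi/2$, and show that apart from their conjugates the rest of the spectrum is stable. We then compute their difference and the cubic terms of the normal form. This leads to a system in $\CC^2$, whose stable circles and tori persist in \eqref{eq:PDE}.

We fix $A$, assume $d_2\le d_1^K$ and let $d_1\to0$. All estimates are uniform in the other parameters. We use three kinds of generic bounds, which may change from line to line:
\[
P=Cd_1^{-C},\qquad Q=Cd_2^{-C},\qquad\tau=Cd_1^{cK-C}.
\]
The constants in the exponents do not depend on $K$. So $\theta$, $P\tau$ and $\sqrt\tau$ are all of type $\tau$. Only finitely many such bounds occur, and we take $K$ so large that each $\tau$ tends to zero.

Define
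\[
s=(9a^2d_1/2)^{1/3},\quad\sigma=\sqrt{d_1/s},\quad x=\sigma y,\quad L=\frac{\pi}{2\sigma},\quad\lambda=s\Lambda,\quad B=1+s\beta,\quad\kappa=\frac29 .
\]
Then $\sigma\asymp s$. In the rest of this section, primes, norms and integrals refer to the variable $y$. We have $T_0(s\Lambda)=s\widehat T(\Lambda,\beta)$, where
\[
\widehat T=-\partial_y^2+V,\qquad V=\Lambda-\beta+BH,\qquad H=\frac{m}{\Lambda+sm},\qquad m=\kappa\,\frac{\sin^2\sigma y}{\sigma^2}.
\]
All our operators commute with the reflection about $L$. We restrict even and odd functions to $(0,L)$, and mark these two cases by $+$ and $-$. They correspond to the Neumann and the Dirichlet condition at $L$. On $(0,L)$ we have $m\asymp y^2$.

\subsection{The boundary layer}
The formal limit of $\widehat T$ is the complex harmonic oscillator
\[
T_\infty(\Lambda,\beta)=-\partial_y^2+\Lambda-\beta+\kappa y^2/\Lambda,\qquad y>0,
\]
with the Dirichlet condition at $0$. For $\Lambda\in\Sigma\setminus\{0\}$ it is a Fredholm operator of index zero from $\{\phi\in H^1_0:y\phi\in L^2\}$ to the dual space. Its eigenvalues are $\Lambda-\beta+(4n+3)\sqrt{\kappa/\Lambda}$, $n\ge0$, see \cite{Da}.

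For $\beta=1$ and $\Lambda=z^2$ with $\Re z>0$, the $n$-th eigenvalue vanishes when $z^3-z+(4n+3)\sqrt2/3=0$. This cubic has one negative root and two nonreal roots. If $t$ is the real part of the latter, Vi\`ete's formulas give
\[
2t(4t^2-1)=(4n+3)\sqrt2/3,\qquad \Re\Lambda=1-2t^2.
\]
For $n=0$ we get $\Lambda=\pm i$. For $n\ge1$ we get $t>0.85$, so $\Re\Lambda<-0.4$. The kernel of $T_\infty(i,1)$ is spanned by
\[
\varphi(y)=ye^{-\mu y^2/2},\qquad\mu=(1-i)/3.
\]

Fix $\xi\in C_c^\infty(0,\infty)$ with $\pair\xi\varphi=1$. By the \emph{bordered version} of $\widehat T$, and likewise of other operators, we mean the map
\[
(\phi,E)\mapsto(\widehat T\phi-E\xi,\ \pair\xi\phi),\qquad E\in\CC.
\]
Pairing with $\varphi$ shows that the bordered version of $T_\infty(i,1)$ is injective, hence invertible. Fix $\varrho\in(0,1/4)$ such that it stays invertible on the bidisc $\mathcal D=\{|\Lambda-i|\le\varrho,\ |\beta-1|\le\varrho\}$.

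\begin{lemma}\label{lem:inverse}
For small $d_1$ and either boundary condition at $L$, the following operators have uniformly bounded inverses.
\begin{enumerate}
\item The bordered version of $\widehat T(\Lambda,\beta)$ for $(\Lambda,\beta)\in\mathcal D$, with the inverse acting from $L^2\times\CC$ to $H^1\times\CC$.
\item The operator $\widehat T(\Lambda,\beta)$ for real $\beta=1+o(1)$, $\Re\Lambda\ge0$ and $|\Lambda\pm i|\ge\varrho$, with the inverse acting from $L^2$ to $H^1$.
\end{enumerate}
In both cases, if the data and $\beta$ converge and $\Lambda$ has a finite nonzero limit, then the solution converges in $L^2\cap L^\infty$ to the solution of the limit problem.
\end{lemma}
\begin{proof}
By conjugation we may assume that $\Im\Lambda\ge0$. The operators have index zero, so a priori estimates suffice.

\emph{Bounded $\Lambda$.} In both cases $\Re(e^{i\pi/3}BH)\ge c|H|$. Testing with $e^{i\pi/3}\bar\phi$ gives
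\begin{equation}\label{eq:coercive}
\norm{\phi'}^2+\int_0^L\min\{y^2/|\Lambda|,1/s\}\,|\phi|^2\le C\big(\norm\phi^2+\norm{\widehat T\phi}^2\big).
\end{equation}
Hence a sequence with $s\to0$ and with $\phi$, $\widehat T\phi$ bounded in $L^2$ has a subsequence which converges in $L^2\cap L^\infty$. The limit is zero if $\Lambda\to0$, and otherwise it solves the limit problem. The limit problems are injective, so there is no sequence of solutions of $L^2$ norm one (including $|E|$ in case (1)) with data tending to zero. This proves the bounds and the convergence.

\emph{Unbounded $\Lambda$.} Suppose that in case (2) we have $\norm\phi=1$, $\norm{\widehat T\phi}\to0$ and $|\Lambda|\to\infty$. The real part of $\pair{\widehat T\phi}{\bar\phi}$ gives
\begin{equation}\label{eq:real}
\norm{\phi'}^2+\Re\Lambda+\int_0^L\Re H\,|\phi|^2\le C.
\end{equation}
So $\Omega=\Im\Lambda\to\infty$. Since $\Re H\ge s|H|^2$, the imaginary part gives $\Omega\le C\norm{H\phi}+o(1)\le Cs^{-1/2}$. Define $y_*$ by $m(y_*)=\Omega^2$. Then $y_*\sim\Omega/\sqrt\kappa$ and $\sigma y_*\to0$. On $[0,2y_*]$ we have $sm\le C$, and therefore
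\[
\Im V=\Omega-m/\Omega+O(1/\Omega).
\]
On $[2y_*,L]$ we have $|H|\ge3\Omega$, because $|H|$ increases with $m$. Hence $B\Re H-\Im V\ge B|H|-\Omega\ge\Omega$ there. Test with $g\bar\phi$, where $g=\max\{-1,\min\{1,y_*-y\}\}$, and take the imaginary part. Together with \eqref{eq:real} this gives
\[
\int_0^L\min\{|y-y_*|,\Omega\}\,|\phi|^2\le C.
\]
Along a subsequence, $\phi(y_*+t)$ therefore converges in $L^2(\R)$ to a function $f$ of norm one. Also $V(y_*+t)\to V_0-2i\sqrt\kappa\,t$ locally uniformly, for a real constant $V_0$. The Fourier transform of $f$ solves $2\sqrt\kappa\,\hat f'(\nu)+(\nu^2+V_0)\hat f(\nu)=0$. This equation has no nonzero solution in $L^2(\R)$, a contradiction. So the inverse is bounded in $L^2$, and the real part of $\pair{\widehat T\phi}{\bar\phi}$ bounds it in $H^1$.
\end{proof}

For $|\lambda|\le C$ we have $|V|\le P$, so these inverses are also bounded by $P$ from $H^{-1}$ to $H^1$. By Lemma \ref{lem:compare} and the Neumann series, for real $\beta$ we may replace $\widehat T$ by $s^{-1}T(s\Lambda)$ or by its transpose. The inverses then change by $O(P\theta)$.

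Let $E_0^\pm(\Lambda,\beta)$ and $E_\infty(\Lambda,\beta)$ be the scalar components of the solutions of the bordered problems for $\widehat T$ and $T_\infty$ with data $(0,1)$. They are holomorphic, and they vanish exactly where the operator has a kernel. By Lemma \ref{lem:inverse}, $E_0^\pm\to E_\infty$ uniformly on $\mathcal D$. Differentiating the limit problem and pairing with $\varphi$, we find at $(i,1)$
\[
\partial_\beta E_\infty=-\pair\varphi\varphi,\qquad
\partial_\Lambda E_\infty=\pair{(1+\kappa y^2)\varphi}\varphi=\frac{3+i}2\pair\varphi\varphi=:n_0,
\]
where $\pair\varphi\varphi=\frac{\sqrt\pi}4\mu^{-3/2}\ne0$. By Rouch\'e's theorem, for $\beta$ near $1$ the function $E_0^\pm(\cdot,\beta)$ has exactly one zero $\Lambda_0^\pm(\beta)$ in the disc. These zeros converge, with their derivatives, to a function which has value $i$ and derivative $2/(3+i)$ at $\beta=1$. This derivative has real part $3/5$. So there is a unique real $\beta_0$ near $1$ for which $\Lambda_0^+(\beta_0)=i\Omega_0$ is imaginary. The numbers $\beta_0,\Omega_0$ depend continuously on $d_1$, do not depend on $d_2$, and tend to $1$. We put
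\[
B_0=1+s\beta_0,\qquad\omega_0=s\Omega_0,\qquad J=[B_0-d_1^{K/4},\,B_0+d_1^{K/4}].
\]
Let $\chi$ be the even null function of $\widehat T(i\Omega_0,\beta_0)$ with $\pair\xi\chi=1$. It is bounded in $H^1$ and tends to $\varphi$ in $L^2\cap L^\infty$.

\subsection{Solutions outside the layer}
From now on $V$ and $H$ are evaluated at $(i\Omega_0,\beta_0)$. The function $H$ takes values in the fourth quadrant, $|H|\asymp\min\{y^2,1/s\}$ and $|H'|\le2|H|/y$. So for a large fixed $y_0$ the root $\zeta=\sqrt V$ satisfies
\[
\Re\zeta\ge|\zeta|/2\ge1,\qquad|\zeta|\asymp\min\{y,s^{-1/2}\},\qquad|\zeta'/\zeta|\le2/y<1\qquad\text{on }[y_0,L].
\]
Let $\chi_+$ and $\chi_-$ solve $\phi''=V\phi$ with $(\phi,\phi')(L)=(1,0)$ and $(0,-1)$ respectively. Put
\[
g_\pm=\chi_\pm-\chi_\pm'/\zeta,\qquad W(y)=\cosh\int_y^L\Re\zeta .
\]

\begin{lemma}\label{lem:WKB}
For $y_0\le y\le y'\le L$, the solution operator of $\phi''=V\phi$ from $y'$ to $y$ has norm at most $PW(y)/W(y')$. The functions $g_\pm$ do not vanish on $[y_0,L]$, and they have logarithms, continuous in $(y,d_1)$, with
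\begin{equation}\label{eq:log}
\log g_\pm(y)=\int_y^L\zeta+O(|\log s|).
\end{equation}
For bounded $y\ge y_0$ we have $\Re\int_y^L\zeta\asymp s^{-3/2}$ and $\Im\int_y^L\zeta\le-c/s$.
\end{lemma}
\begin{proof}
The functions $g=\phi-\phi'/\zeta$ and $\tilde g=\phi+\phi'/\zeta$ satisfy
\[
g'=-\zeta g+\frac{\zeta'}{2\zeta}(\tilde g-g),\qquad\tilde g'=\zeta\tilde g-\frac{\zeta'}{2\zeta}(\tilde g-g).
\]
As $y$ decreases, the norm of $(g,\tilde g)$ grows at a rate at most $\Re\zeta+C/y$. This gives the first claim. At a point where $|g|=|\tilde g|\ne0$ we have
\[
(|g|^2-|\tilde g|^2)'\le4(|\zeta'/\zeta|-\Re\zeta)|g|^2<0.
\]
For $\chi_\pm$, the point $L$ is of this kind. Hence $|\tilde g|\le|g|$ on $[y_0,L]$ and $|g'/g+\zeta|\le2/y$. Since $g_+(L)=1$ and $g_-(L)=1/\zeta(L)$, integration gives \eqref{eq:log}.

The estimate of the real part follows from the size of $\zeta$. For the imaginary part, note that
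\[
\Im V=\Omega_0\Big(1-\frac{B_0m}{\Omega_0^2+s^2m^2}\Big).
\]
On $[y_0,L]$ this can be positive only where $s^2m\ge1/2$. There $\Im\zeta=\Im V/(2\Re\zeta)\le Cs^{1/2}$, so the positive part of $\Im\zeta$ has integral at most $Cs^{-1/2}$. For $y=s^{-1/2}t$ with $1\le t\le2$ we have $sV\to\kappa t^2/(i+\kappa t^2)$. So $\Im\zeta\le-cs^{-1/2}$ on an interval of length $s^{-1/2}$, which contributes at most $-c/s$.
\end{proof}

Since $\chi=\chi(L)\chi_+$ is bounded in $H^1$, the lemma implies $|\chi(L)|\le\exp(-cs^{-3/2})$.

\subsection{The critical eigenvalues}
Let $\HH=H^1_0\times H_0^1$ on the whole interval, and put
\[
\gamma=-\frac{B_0}{i\omega_0+U^2},\qquad\gamma^*=\frac{U^2}{i\omega_0+U^2}.
\]

\begin{proposition}\label{prop:spectrum}
For small $d_1$ and $B\in J$ the following holds.
\begin{enumerate}
\item The restrictions of $\LL$ to even and to odd functions have simple eigenvalues $\lambda_\pm$, continuous in $B$, with
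\begin{equation}\label{eq:lambda}
\lambda_\pm=i\omega_0+\Big(\frac2{3+i}+o(1)\Big)(B-B_0)+O(Pd_1^{K/2}).
\end{equation}
\item The corresponding eigenfunctions $X_\pm=(\phi_\pm,\psi_\pm)$ of $\LL$ and $X_\pm^*=(\phi_\pm^*,\psi_\pm^*)$ of $\LL^t$ can be normalized so that on $(0,L)$
\[
\norm{\phi_\pm-\chi}_{H^1}+\norm{\phi^*_\pm-\chi}_{H^1}+\norm{\psi_\pm-\gamma\phi_\pm}+\norm{\psi_\pm^*-\gamma^*\phi_\pm^*}\le\tau .
\]
Moreover, $\int_0^LX_\pm\cdot X_\pm^*\to n_0$ for all four choices of signs.
\item Let $\HH_s$ be the spectral complement of $X_\pm,\bar X_\pm$ in $\HH$. The projection onto $\HH_s$ has norm at most $Q$. On $\HH_s$ we have $\norm{(\lambda-\LL)^{-1}}\le Q$ for $\Re\lambda\ge0$, and $\norm{e^{t\LL}}\le Qe^{-t/Q}$ for $t\ge0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The pair $(\chi-\chi(L)y/L,\,0)$ solves the odd bordered problem at $(i\Omega_0,\beta_0)$ up to an exponentially small error. So it is exponentially close to the exact solution, and $\Lambda_0^-(\beta_0)-i\Omega_0$ is exponentially small. Let $(\phi,E^\pm)$ solve the bordered problem for $s^{-1}T$ with data $(0,1)$. Then $E^\pm$ is holomorphic in $\Lambda$ and $E^\pm=E_0^\pm+O(P\theta)$. Hence it has exactly one zero $\lambda_\pm/s=\Lambda_0^\pm(\beta)+O(P\theta)$ in the disc. This gives \eqref{eq:lambda}.

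We take for $\phi_\pm$ and $\phi_\pm^*$ the solutions of the bordered problems for $s^{-1}T$ and $s^{-1}T^t$ at this zero. The solutions for $\widehat T$ are Lipschitz in $(\Lambda,\beta)$ by Cauchy's estimate, so all four functions equal $\chi+O(\tau)$ in $H^1$. The bound for $\psi_\pm^*$ follows from \eqref{eq:e}. The bound for $\psi_\pm$ follows from \eqref{eq:energy} applied to
\[
(\lambda_\pm-d_2\partial_x^2+u^2)(\psi_\pm-\gamma\phi_\pm)=d_2\partial_x^2(\gamma\phi_\pm)-\big(k+(\lambda_\pm+u^2)\gamma\big)\phi_\pm .
\]
Indeed, the last bracket is $k-B+O(\tau)$, and $\norm{k-B}\le P\theta^{1/4}$ by \eqref{eq:steady}.

Since $\partial_\lambda T=I-u^2R^2k$, differentiating the bordered problem gives
\[
\int_0^LX_\pm\cdot X_\pm^*=\pair{\partial_\lambda T\phi_\pm}{\phi_\pm^*}=\partial_\Lambda E^\pm\to n_0
\]
for equal signs. The integrals with different signs differ from these by $O(\tau)$. The kernels are one-dimensional because the bordered operators are injective. As $n_0\ne0$, the eigenvalues are algebraically simple.

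On the circle $|\Lambda-i|=\varrho$ we have $|E^\pm|\ge c$, hence $\norm{T^{-1}}\le P$. The same bound holds on the conjugate circle and, by Lemma \ref{lem:inverse}(2), in the half-plane $\Re\Lambda\ge0$ outside the two discs. By \eqref{eq:Schur}, the $L^2$ resolvent of $\LL$ is bounded by $Q$ on these sets. The projections are bounded by $Q$ because of (2) and the eigenvalue equations. On the spectral complement the resolvent is holomorphic in the discs, so the maximum principle extends the bound to them. The Neumann series extends it to $\Re\lambda\ge-1/Q$. The contour integral for $e^{t\LL}$ then gives the decay in $L^2$ for $t\ge1$. Finally, Duhamel's formula bounds $e^{\LL}:L^2\times L^2\to\HH$ and $e^{t\LL}:\HH\to\HH$, $0\le t\le2$, by $Q$. This gives the semigroup estimate in $\HH$, and its Laplace transform gives the resolvent estimate.
\end{proof}

\subsection{Splitting of the eigenvalues}
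The difference $\eta=\lambda_+-\lambda_-$ is much smaller than the error in \eqref{eq:lambda}. We need it with a small relative error.

\begin{proposition}\label{prop:split}
There is a continuous nonvanishing function $\eta_0$ of $d_1$ alone such that $\eta=\eta_0(1+o(1))$ uniformly for $d_2\le d_1^K$ and $B\in J$. It satisfies $|\eta_0|\le\exp(-cd_1^{-1/2})$, and a continuous branch of $\arg\eta_0$ tends to $+\infty$ as $d_1\to0$.
\end{proposition}
\begin{proof}
Let $(\phi,\psi)$ be $X_+$ or $X_-^*$, and accordingly let $f=\psi-\gamma\phi$ or $f=\psi-\gamma^*\phi$. Put $\hat d=d_2/\sigma^2\le\tau$. On $[y_0,L]$, estimate \eqref{eq:steady} gives $k=B_0+O(\tau)$ and $u=U+O(\tau)$ pointwise. The eigenvalue equations there become
\begin{equation}\label{eq:fastslow}
\phi''=V\phi+O(\tau|\phi|+P|f|),\qquad
\hat df''=(i\omega_0+U^2)f+O\big(\tau(|\phi|+|\phi'|+|f|)\big).
\end{equation}
By Proposition \ref{prop:spectrum}(2), there is $y_1\in[y_0,y_0+1]$ with $|f(y_1)|\le\tau$. Put $M=\max_{[y_1,L]}(|\phi|+|\phi'|)/W$. We claim that
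\begin{equation}\label{eq:f}
|f|\le\tau MW\quad\text{on }[y_1,L].
\end{equation}
This holds at $y_1$, because $|\phi(y_1)|\ge c$. Suppose that $|f|/W$ has a positive maximum in $(y_1,L]$. Both $|f|$ and $W$ are even about $L$, so this is an interior maximum after reflection. At that point $|f|''\le|f|W''/W\le P|f|$. On the other hand, $U^2\ge cs^2$ and \eqref{eq:fastslow} give
\[
\hat d\,|f|''\ge\hat d\Re(\bar ff'')/|f|\ge cs^2|f|-\tau MW.
\]
These two inequalities prove \eqref{eq:f}.

Thus $\phi''=V\phi+O(\tau MW)$. Put $b_+=\phi_+(L)$ and $b_-=-(\phi_-^*)'(L)$. Variation of constants from $L$ and Lemma \ref{lem:WKB} give
\[
(\phi,\phi')=b_\pm(\chi_\pm,\chi_\pm')+O(\tau MW).
\]
Hence $M\le P|b_\pm|$. Since $|g_\pm|\ge W/P$, we obtain
\begin{equation}\label{eq:b}
\phi-\phi'/\zeta=b_\pm g_\pm(1+O(\tau))\quad\text{on }[y_1,L].
\end{equation}
In particular $MW\le P(|\phi|+|\phi'|)$, so $\phi$ is bounded in $H^2$ near $y_2=y_0+2$. It therefore converges to $\varphi$ in $C^1$ there. At $y_2$, the left-hand side of \eqref{eq:b} tends to
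\[
g_\infty=\varphi(y_2)-\varphi'(y_2)\big(i-1+\mu^2y_2^2\big)^{-1/2}.
\]
This number is nonzero if $y_0$ is large, because $g_\infty/\varphi(y_2)\to2$ as $y_0\to\infty$. So $b_\pm=(g_\infty+o(1))/g_\pm(y_2)$.

Green's formula on $(0,L)$ reads
\[
\eta\int_0^LX_+\cdot X_-^*=s\,b_+b_--\hat d\,\psi_+(L)(\psi_-^*)'(L).
\]
By \eqref{eq:f}, $|\psi_+(L)|\le P|b_+|$. On $[L-\hat d^{1/2},L]$ we have $|\psi_-^*|+\hat d|(\psi_-^*)''|\le P|b_-|$, so $|(\psi_-^*)'(L)|\le P\hat d^{-1/2}|b_-|$. The right-hand side is thus $sb_+b_-(1+O(\tau))$, and we may take
\[
\eta_0=\frac{s\,g_\infty^2}{n_0\,g_+(y_2)g_-(y_2)}.
\]
Its properties follow from Lemma \ref{lem:WKB}.
\end{proof}

\subsection{The cubic terms}
Put $\lambda_c=(\lambda_++\lambda_-)/2$, $\omega=\Im\lambda_c$, $X_1=(X_++X_-)/2$ and $X_2=(X_+-X_-)/2$. Then
\[
\LL X_j=\lambda_cX_j+\tfrac12\eta X_{3-j},\qquad j=1,2.
\]
Let $\ell_1,\ell_2$ be the coordinates, in this basis, of the spectral projection onto the span of $X_1,X_2$. We have $|\gamma^*|\le1$ and $\gamma^*\to0$ for each fixed $y$, so $\norm{\psi_\pm^*}\to0$. Proposition \ref{prop:spectrum}(2) gives
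\begin{equation}\label{eq:ell}
\ell_1(f\mathbf e)=\frac1{n_0}\int_0^Lf\varphi+o(\norm f),\qquad f\in L^2(0,2L),
\end{equation}
and the reflected formula for $\ell_2$.

Let $N_2,N_3$ be the symmetric multilinear forms with $N_2(X,X)=v\phi^2+2u\phi\psi$ and $N_3(X,X,X)=\phi^2\psi$. For $z\in\CC^2$ put
\[
Z=z_1X_1+z_2X_2,\qquad Z_2=(2i\omega-\LL)^{-1}N_2(Z,Z)\mathbf e,\qquad Z_0=-2\LL^{-1}N_2(Z,\bar Z)\mathbf e.
\]
The resonant cubic terms of the normal form are
\[
C_j(z)=\ell_j\big([2N_2(\bar Z,Z_2)+2N_2(Z,Z_0)+3N_3(Z,Z,\bar Z)]\,\mathbf e\big).
\]

\begin{lemma}\label{lem:cubic}
The polynomials $s^3C_j(z)$ converge to $\Gamma|z_j|^2z_j$, where
\begin{equation}\label{eq:Gamma}
\Gamma=\frac{2}{\kappa n_0}\big\langle|\varphi|^2/y,\ T_\infty(2i,1)^{-1}(\varphi^2/y)\big\rangle .
\end{equation}
\end{lemma}
\begin{proof}
Fix $z$ and write $Z=(\phi,\psi)$ and $Z_n=(\phi_n,\psi_n)$. The limits below are taken on $(0,L)$. On the other half of the interval they hold with $z_2$ in place of $z_1$.

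By Proposition \ref{prop:spectrum}(2), $\phi$ is bounded in $H^1$ and tends to $z_1\varphi$ in $L^2\cap L^\infty$. The form of $\gamma$ gives
\[
\norm\psi\le C/s,\qquad\norm{u\psi}\le Cs^{-1/2},\qquad\norm{u^2\psi}\le C.
\]
The eigenvalue equations give $\norm{\phi''}\le C/s$, so $\norm{\phi'}_\infty\le Cs^{-1/2}$. Since $u\asymp sy$, we get $\norm{\phi/u}\le C/s$ and $\norm{\phi/u}_\infty\le Cs^{-3/2}$. By \eqref{eq:steady}, $sv\le C/y$ and $sv\to1/(\sqrt\kappa\,y)$ pointwise.

Let $f=N_2(Z,Z)$. These bounds show that $sf\to z_1^2\varphi^2/(\sqrt\kappa\,y)$ in $L^2$. By \eqref{eq:Schur} and the dual form of \eqref{eq:e},
\[
T(2i\omega)\phi_2=(I-u^2R)f=(1-h_{2i\omega})f+O(\tau)\quad\text{in }H^{-1}.
\]
Here $|h_{2i\omega}|\le1$ and $h_{2i\omega}\to0$ pointwise. Lemma \ref{lem:inverse}, applied to the even and odd parts, gives
\[
s^2\phi_2\to z_1^2\kappa^{-1/2}\,T_\infty(2i,1)^{-1}(\varphi^2/y)\quad\text{in }L^2\cap L^\infty .
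\]
As $\psi_2=-R(f+k\phi_2)$, estimate \eqref{eq:energy} gives $\norm{u\psi_2}\le Cs^{-5/2}$.

Now let $f=2N_2(Z,\bar Z)$. Then $\norm{f/u}\le Cs^{-5/2}$. Since $h_0=1$, estimate \eqref{eq:e} shows that $T(0)\phi_0=(I-u^2R)f$ is $O(\tau)$ in $H^{-1}$. So $\norm{\phi_0}_{H^1}\le\tau$, and \eqref{eq:energy} gives
\[
\norm{u\psi_0}\le C\norm{(f+k\phi_0)/u}\le Cs^{-5/2}.
\]
Altogether, the square bracket in the definition of $C_j$ equals $2v\bar\phi\phi_2+O(s^{-5/2})$ in $L^2$. The claim follows from \eqref{eq:ell}.
\end{proof}

Lemma \ref{lem:Gamma} below shows that
\begin{equation}\label{eq:alpha}
\Gamma=-\Gamma_0(1+i\alpha),\qquad\Gamma_0>0,\qquad1.3<\alpha<1.6.
\end{equation}

\subsection{Reduction to two coupled oscillators}
For $p\in\R$ and $q\in\CC$ consider the system
\begin{equation}\label{eq:model}
\dot w_j=\tfrac12(pw_j+qw_{3-j})-(1+i\alpha)|w_j|^2w_j=:F_j(w),\qquad j=1,2.
\end{equation}

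\begin{definition}
Let $n\in\{1,2\}$. An invariant manifold $\mathcal M$ of \eqref{eq:model} is a \emph{stable $n$-torus} if a neighbourhood of it has smooth coordinates $(\vartheta,\upsilon)\in\TT^n\times\R^{4-n}$ with the following properties. The manifold is $\{\upsilon=0\}$, and the flow on it is $\dot\vartheta=\Omega$ for a constant $\Omega\in\R^n$. The rotation $w\mapsto e^{it}w$ adds $t$ to $\vartheta_1$ and fixes the other coordinates. The linearized flow along $\mathcal M$ contracts $\upsilon$ exponentially.
\end{definition}

We use the graph transform theorem in the following form, see \cite{HPS,NS}. Let $\mathbb B$ be the closed unit ball of a Hilbert space, and let $\Psi$ be a $C^{11}$ map on $\TT^n\times\mathbb B$ with bounded derivatives. Suppose that its $C^1$ distance from a map $(\vartheta,\upsilon)\mapsto(\vartheta+\mathrm{const},0)$ is below a certain absolute constant. Then $\bigcap_j\Psi^j(\TT^n\times\mathbb B)$ is the graph of a $C^{10}$ function on $\TT^n$. This graph is mapped onto itself and attracts $\TT^n\times\mathbb B$ at a uniform exponential rate.

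\begin{proposition}\label{prop:persist}
Let $\mathcal M$ be a stable $n$-torus of \eqref{eq:model}. Assume \eqref{eq:range} and $B\in J$. Let $0<\varepsilon\le|\eta_0|^{1/2}$ be such that
\[
2\Re\lambda_c/\varepsilon=p+o(1),\qquad\eta/\varepsilon=q+o(1).
\]
Then for small $d_1$ the system \eqref{eq:PDE} has an exponentially attracting invariant $n$-torus of class $C^{10}$, consisting of positive solutions. The flow on it is given by a $C^{10}$ vector field
\begin{equation}\label{eq:flow}
\dot\vartheta=\omega e_1+\varepsilon(\Omega+o(1)),
\end{equation}
where $e_1$ is the first coordinate vector. The statement is uniform over compact continuous families of triples $(p,q,\mathcal M)$. If the triple and $\varepsilon$ depend continuously on $B$, then so does the vector field.
\end{proposition}
\begin{proof}
We have $Q\le\exp(Cd_1^{-1/3})$ and $\varepsilon\le\exp(-cd_1^{-1/2})$. So $Q$ times any fixed positive power of $\varepsilon$ tends to zero. This is the only use of the lower bound for $d_2$.

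\emph{Normal form.} Let $G(z)\in\CC^2$ have components $\lambda_cz_j+\frac12\eta z_{3-j}+C_j(z)$. Define
\[
\mathcal K(z)=Z+\bar Z+Z_2+\bar Z_2+Z_0+\mathcal K_3(z),
\]
where $\mathcal K_3$ is obtained as follows. Split the cubic part of $\mathcal N(Z+\bar Z+Z_2+\bar Z_2+Z_0)$ into terms which are multiplied by $e^{ilt}$ under $z\mapsto e^{it}z$, for $l=\pm1,\pm3$. Subtract $\sum_jC_jX_j$ from the term with $l=1$, and the conjugate from the term with $l=-1$. Apply $(il\omega-\LL)^{-1}$ to each term, on the appropriate spectral complement if $l=\pm1$, and add the results.

The stationary equations bound $u$ and $v$ by $Q$ in $H^1$, which is an algebra. By Proposition \ref{prop:spectrum}, the coefficients of $\mathcal N$ and $\mathcal K$ are therefore bounded by $Q$ in $\HH$. Since $G(z)=i\omega z+C(z)+O(\varepsilon|z|)$, the construction gives
\[
\norm{\LL\mathcal K+\mathcal N(\mathcal K)-D\mathcal K\,G}_{\HH}\le Q(\varepsilon|z|^2+|z|^4),\qquad |z|\le1.
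\]
The formula $X=\mathcal K(z)+X_s$, with $X_s\in\HH_s$, defines analytic coordinates on a ball of radius $1/Q$. In these coordinates \eqref{eq:pert} becomes
\[
\dot z=G(z)+\mathcal R_1,\qquad\dot X_s=\LL X_s+\mathcal R_2,
\]
where the remainders are analytic and bounded by $Q(\varepsilon|z|^2+|z|^4+|z|\norm{X_s}_\HH+\norm{X_s}_\HH^2)$.

\emph{Scaling.} Put $\rho^2=\varepsilon s^3/\Gamma_0$, $z=\rho w$ and $X_s=\rho^{5/2}\Xi$. As long as $|w|\le C$ and $\norm\Xi_\HH\le Q$, the remainders are $O(Q\rho^{7/2})$. Lemma \ref{lem:cubic} gives
\begin{equation}\label{eq:scaled}
\dot w=i\omega w+\varepsilon(F(w)+o(1)),\qquad\dot\Xi=\LL\Xi+O(Q\rho).
\end{equation}
If $\norm{\Xi(0)}_\HH\le2$, then Duhamel's formula gives $\norm{\Xi(t)}_\HH\le Qe^{-t/Q}+Q\rho$. So the bound assumed for $\Xi$ persists while $w$ stays bounded.

Fix $t_*>0$, and let $t_0$ be a multiple of $2\pi/\omega$ with $\varepsilon t_0=t_*+o(1)$. The field $F$ commutes with rotations, so we can apply Gronwall's inequality to $e^{-i\omega t}w$. We find that the time-$t_0$ map $\Psi$ of \eqref{eq:scaled} satisfies
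\begin{equation}\label{eq:Psi}
\Psi(w,\Xi)=(\Phi_{t_*}(w),0)+o(1)
\end{equation}
for $w$ near $\mathcal M$ and $\norm\Xi_\HH\le2$, where $\Phi$ is the flow of \eqref{eq:model}. The same estimates hold for the complexified system, in which $\bar w$ is an independent variable and $\Xi$ is complex, on a fixed complex neighbourhood of these data. By Cauchy's estimates, \eqref{eq:Psi} holds in $C^{11}$ for $\norm\Xi_\HH\le1$.

\emph{The invariant torus.} Choose $t_*$ large and then $\delta$ small, both independent of $d_1$. In the coordinates $(\vartheta,(\upsilon/\delta,\Xi))\in\TT^n\times\mathbb B$, the map $(\Phi_{t_*},0)$ is then as close in $C^1$ to $(\vartheta+t_*\Omega,0)$ as we wish. So the graph transform theorem applies to $\Psi$ and gives a graph $\mathcal T$. We may assume that $\Phi_{t_*}$ at least halves $|\upsilon|$. Then \eqref{eq:Psi} and the invariance of $\mathcal T$ show that $(\upsilon,\Xi)=o(1)$ on $\mathcal T$.

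The image of $\mathcal T$ under the semiflow after a short time lies in $\TT^n\times\mathbb B$ and is mapped onto itself by $\Psi$. Hence it is contained in $\mathcal T$. As $\Psi(\mathcal T)=\mathcal T$, the graph consists of complete orbits. They are positive by Lemma \ref{lem:positive}, and \eqref{eq:scaled} gives \eqref{eq:flow}. The graph attracts a neighbourhood in $\HH$ exponentially. The same follows in $Y$, because near $\mathcal T$ the time-one map is continuous from $Y$ to $\HH$. Finally, a local attractor depends upper semicontinuously on parameters. For graphs this means uniform convergence, which proves the last claim.
\end{proof}

\subsection{Proofs of Theorems \ref{th:orbit} and \ref{th:torus}}
In each case below, $\varepsilon$ depends only on $d_1$ and is exponentially small. By \eqref{eq:lambda}, the continuous function $p(B)=2\Re\lambda_c/\varepsilon$ tends to $-\infty$ at the left end of $J$ and to $+\infty$ at the right end, as $d_1\to0$. The stable tori of \eqref{eq:model} with $q\ne0$ come from Lemma \ref{lem:model} below.

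\begin{proof}[Proof of Theorem \ref{th:orbit}]
Take $\varepsilon=|\eta_0|$, $q=\eta_0/|\eta_0|$ and $p=\frac12-|\Re q|$. By Lemma \ref{lem:model}(1) there is a stable circle, and these circles form two compact families. There is a nonempty open interval in $J$ on which $|p(B)-p|<d_1$. On it, Propositions \ref{prop:split} and \ref{prop:persist} give an attracting circle with $\dot\vartheta=\omega+O(\varepsilon)$. This is the required periodic orbit. Both $B-1$ and $\omega$ equal $s(1+o(1))$, and $a\to A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:torus}]
For (1), take $\varepsilon=|\eta_0|^{1/2}$, $q=0$ and $p=2$. The oscillators in \eqref{eq:model} are then uncoupled, and $\{|w_1|=|w_2|=1\}$ is a stable $2$-torus. We apply Proposition \ref{prop:persist} on an interval where $|p(B)-2|<d_1$.

For (2), let $q_*=-1+i\alpha/2$ and
\[
\mathcal I=\Big\{d_1\in(0,d_*):\ \Big|\frac{\eta_0}{|\eta_0|}-\frac{q_*}{|q_*|}\Big|<d_1\Big\}.
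\]
By Proposition \ref{prop:split}, this set is open and accumulates at $0$. For $d_1\in\mathcal I$ take $\varepsilon=|\eta_0|/|q_*|$, so that $\eta/\varepsilon=q_*+o(1)$. Let $[p_1,p_2]$ be the interval from Lemma \ref{lem:model}(2). Choose a compact interval $J'\subset J$ which $p(\cdot)$ maps onto $[p_1,p_2]$. For each $B\in J'$, Proposition \ref{prop:persist} gives an attracting torus and a separate attracting periodic orbit.

By \eqref{eq:flow}, the return map of the torus to $\{\vartheta_1=0\}$ is a $C^{10}$ circle diffeomorphism which depends continuously on $B$. Its rotation number is
\[
\operatorname{rot}(B)=\frac{\varepsilon}{\omega_0}\big(\Omega_2(p(B))+o(1)\big).
\]
The factor $\varepsilon/\omega_0$ does not depend on $B$, and $\Omega_2(p_1)\ne\Omega_2(p_2)$. So for small $d_1$ the range of the continuous function $\operatorname{rot}$ is a nondegenerate interval.

This interval contains reduced fractions with arbitrarily large denominator $l$. For such a value the return map has a point of minimal period $l$. The corresponding orbit of \eqref{eq:PDE} has minimal period at least $\pi l/\omega_0$.

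The interval also contains uncountably many badly approximable numbers. By Herman's theorem \cite{He}, a $C^{10}$ circle diffeomorphism with such a rotation number is $C^7$ conjugate to the rotation. In the linearizing coordinate the return time is a $C^7$ function. The small divisors satisfy $|e^{2\pi ij\operatorname{rot}(B)}-1|\ge c/|j|$, so Fourier series show that the return time is $C^1$ cohomologous to a constant. The flow is therefore conjugate to an irrational linear flow.
\end{proof}

\section{Periodic orbits for other parameter values}\label{sec:other}
In this section we prove Theorem \ref{th:Hopf}. We return to the variable $x$ and keep $d_1$ away from zero.

We use the Hopf theorem for multiple eigenvalues \cite{CMY,Iz}. Consider a $C^3$ family of vector fields on $\R^n$ with equilibrium $0$ and a real parameter $p$. Suppose that the linearization is invertible at $p_*$, is hyperbolic for nearby $p\ne p_*$, and has different unstable dimensions on the two sides of $p_*$. Then nonconstant periodic orbits bifurcate from $(p_*,0)$. The result applies to \eqref{eq:pert} through the parameter-dependent centre manifold theorem in Hilbert spaces \cite[Chapter 2]{HI}.

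\begin{lemma}\label{lem:criteria}
Fix $A,B,d_1$. For all sufficiently small $d_2$ the following holds.
\begin{enumerate}
\item Zero is not an eigenvalue of $\LL$. The threshold for $d_2$ is locally uniform in $(A,B,d_1)$.
\item If $B=1+d_1$, then all eigenvalues of $\LL$ have negative real parts.
\item If $\pair{T_0(\lambda_1)f}f<0$ for some fixed $\lambda_1>0$ and real $f\in H_0^1$, then $\LL$ has a positive eigenvalue.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma \ref{lem:compare} and \eqref{eq:Schur}. Claim (1) holds because $T_0(0)=1-d_1\partial_x^2$. In (2), for $\Re\lambda\ge0$ and $|\lambda|\le C$ we have $\Re h_\lambda\ge cU^4$. Therefore
\[
\Re\pair{T_0(\lambda)f}{\bar f}\ge d_1(\norm{f'}^2-\norm f^2)+c\norm{U^2f}^2\ge c'\norm{f'}^2,
\]
and $T(\lambda)$ is invertible for small $d_2$.

For (3), consider the compact operator $I-(\lambda+1-d_1\partial_x^2)^{-1}T_0(\lambda)$ on $H_0^1$, with $\lambda\in[\lambda_1,\lambda_1+B]$. Its largest eigenvalue is
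\[
\max_{f\neq 0}\frac{B\pair{(1-h_\lambda)f}f}{(\lambda+1)\norm f^2+d_1\norm{f'}^2},
\]
and it is simple by Sturm--Liouville theory. It is greater than $1$ at $\lambda_1$ and less than $1$ at $\lambda_1+B$. After replacing $T_0$ by $T$ we get a nearby simple eigenvalue, which is real and continuous in $\lambda$. It equals $1$ for some $\lambda$, and there $T(\lambda)$ has a kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Hopf}]
In each case we find a segment of parameters which starts at $B=1+d_1$ and ends at a point where Lemma \ref{lem:criteria}(3) applies. In case (1), the strict Jensen inequality for the measure $\frac2\pi S^2\,dx$ gives
\[
\frac{\pair{T_0(\lambda)S}S}{\norm S^2}<\lambda+1+d_1-\frac{B\lambda}{\lambda+3a^2/4},\qquad\lambda>0.
\]
The right-hand side vanishes for $B=(\sqrt{1+d_1}+\sqrt3a/2)^2$ and $\lambda=\frac{\sqrt3}2a\sqrt{1+d_1}$. In case (2), take $\lambda_1=(B-1)/2$. The potential of $T_0(\lambda_1)$ is below a negative constant near $x=0$, uniformly in $d_1$. We fix $f$ supported there and take $d_1$ small.

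Parametrize the segment by $p\in[0,1]$ and fix a small $d_2$. Then $\LL$ is analytic in $p$ and invertible. It is stable at $p=0$ and unstable at $p=1$. Let $p_*\in(0,1)$ be the infimum of the parameters with an eigenvalue in $\Re\lambda>0$. Let $\mathcal Z$ be the set of parameters with an imaginary eigenvalue.

We claim that $\mathcal Z$ has no accumulation point in $[0,p_*]$. Otherwise let $p'>0$ be the smallest one. For $p$ near $p'$, the eigenvalues close to the imaginary axis are those of a real analytic matrix family. The product $\prod_{i,j}(\lambda_i+\lambda_j)$ over these eigenvalues is analytic in $p$ and vanishes on $\mathcal Z$. So it vanishes identically. But there are parameters $p<p'$ outside $\mathcal Z$ arbitrarily close to $p'$. For them all eigenvalues have negative real parts and the product is nonzero, a contradiction.

Thus $\LL$ is hyperbolic in a punctured neighbourhood of $p_*$. Its unstable dimension is zero on the left and positive on the right. The Hopf theorem gives the periodic orbits, and they are positive by Lemma \ref{lem:positive}.
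\end{proof}

\section{Explicit computations}\label{sec:comp}
This section contains the two calculations used in Section \ref{sec:proof}: the argument of $\Gamma$, and the stable tori of \eqref{eq:model}.

\begin{lemma}\label{lem:Gamma}
The number \eqref{eq:Gamma} satisfies \eqref{eq:alpha}.
\end{lemma}
\begin{proof}
Put $\nu=\mu/\sqrt2=e^{-i\pi/4}/3$ and $D_n=2i-1+(4n+3)\nu$. Then $T_\infty(2i,1)=-\partial_y^2+\nu^2y^2+2i-1$. For $0\le t<1$ let
\[
G_t(y)=(1-t)^{-3/2}\,y\exp\Big(-\frac\nu2\,\frac{1+t}{1-t}\,y^2\Big).
\]
Differentiation shows that $T_\infty(2i,1)G_t=(4\nu t\partial_t+D_0)G_t$. Since $\Re\frac{D_0}{4\nu}=\frac34-\frac9{4\sqrt2}>-1$, it follows that
\[
T_\infty(2i,1)^{-1}G_t=\frac{G_0}{D_0}+\frac1{4\nu}\int_0^1r^{D_0/(4\nu)-1}(G_{rt}-G_0)\,dr.
\]
The function $\varphi^2/y$ is a positive multiple of $G_{t_1}$, and $|\varphi|^2/y=ye^{-y^2/3}$. A Gaussian integral gives
\[
\pair{ye^{-y^2/3}}{G_t}=\frac{\sqrt\pi}4\Big(\frac13+\frac\nu2\Big)^{-3/2}(1-tt_2)^{-3/2}.
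\]
Here
\[
t_1=\frac{2\sqrt2-1}{2\sqrt2+1},\qquad t_2=\frac{2-3\nu}{2+3\nu}=\frac{3+2\sqrt2\,i}{5+2\sqrt2}.
\]
We expand $(1-tt_2)^{-3/2}$ in powers of $t$, integrate in $r$, and insert the value of $n_0$. This shows that $\Gamma$ is a positive multiple of
\[
\frac{\mathcal S}{(3+i)(1+2e^{i\pi/4})^{3/2}},\qquad\text{where}\quad\mathcal S=\sum_{n\ge0}\frac{(3/2)_n}{n!}\,\frac{(t_1t_2)^n}{D_n}
\]
and $(3/2)_n$ is the rising factorial. Rounded to four decimal places, $t_1t_2=0.1830+0.1726i$, and the first three terms are as follows.
\[
\begin{array}{c|c|c}
n&D_n&\text{term of }\mathcal S\\\hline
0&-0.2929+1.2929i&-0.1667-0.7357i\\
1&\phantom{-}0.6499+0.3501i&\phantom{-}0.4937+0.1323i\\
2&\phantom{-}1.5927-0.5927i&-0.0205+0.0667i
\end{array}
\]
For $n\ge3$ we have $|D_n|>2.96$, and consecutive coefficients $(3/2)_n/n!$ have ratio at most $9/8$. Since $|t_1t_2|<0.252$, the remaining terms have total modulus at most
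\[
\frac{35}{16}\cdot\frac{0.252^3}{2.96\,(1-\frac98\cdot0.252)}<0.017 .
\]
Hence $|\mathcal S-(0.307-0.537i)|<0.02$, and $-62.2^\circ<\arg\mathcal S<-58.3^\circ$. The argument of the denominator lies between $63.9^\circ$ and $64.1^\circ$. So $53.7^\circ<\arg(-\Gamma)<57.8^\circ$, which implies \eqref{eq:alpha}.
\end{proof}

\begin{lemma}\label{lem:model}
Let $1.3<\alpha<1.6$.
\begin{enumerate}
\item If $|q|=1$ and $p=\frac12-|\Re q|$, then \eqref{eq:model} has a stable $1$-torus. It depends continuously on $q$ on each of the half-circles $\Re q\ge0$ and $\Re q\le0$.
\item Let $q=-1+i\alpha/2$. There are $p_1<p_2$ such that for $p\in[p_1,p_2]$ the system \eqref{eq:model} has a stable $1$-torus and a disjoint stable $2$-torus, both continuous in $p$. The second frequency of the $2$-torus satisfies $\Omega_2(p_1)\ne\Omega_2(p_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $q=q_1+iq_2$ and
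\[
r=|w_1|^2+|w_2|^2,\qquad x_1=|w_1|^2-|w_2|^2,\qquad x_3+ix_2=2w_1\bar w_2 .
\]
On $\{x_3>0\}$ we use the coordinates $(\arg w_1,r,x_1,x_2)$, with $x_3=(r^2-x_1^2-x_2^2)^{1/2}$. The last three satisfy the closed system
\begin{equation}\label{eq:quotient}
\begin{aligned}
\dot r&=pr-r^2-x_1^2+q_1x_3,\\
\dot x_1&=(p-2r)x_1+q_2x_2,\\
\dot x_2&=(p-r)x_2-(\alpha x_3+q_2)x_1.
\end{aligned}
\end{equation}
A linearly stable equilibrium of \eqref{eq:quotient} gives a stable $1$-torus. A linearly stable cycle gives a stable $2$-torus. Indeed, we take for $\vartheta_2$ the phase along the cycle, and for $\vartheta_1$ the angle $\arg w_1$, corrected by a function of $\vartheta_2$ which makes $\dot\vartheta_1$ constant. The normal bundle of a cycle in $\R^3$ is trivial, and $\Omega_2$ is the frequency of the cycle.

If $r_0=p+q_1>0$, then $(r_0,0,0)$ is an equilibrium. One of its eigenvalues is $-r_0$. The other two are those of a matrix with
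\begin{equation}\label{eq:trdet}
\operatorname{tr}=-2q_1-r_0,\qquad\det=|q|^2+r_0(q_1+\alpha q_2).
\end{equation}
The substitution $w_2\mapsto-w_2$ replaces $q$ by $-q$. So in (1) we may assume that $q_1\ge0$. Then $r_0=1/2$, the trace is negative and $\det\ge1-\alpha/2>0$. This proves (1).

In (2) we take $p$ near $3$. For $p=3$ and the coupling $-q$, formula \eqref{eq:trdet} gives $\operatorname{tr}=-6$ and $\det=5-7\alpha^2/4>0$. This yields the stable $1$-torus, which lies in $\{x_3<0\}$.

For the coupling $q$ itself put $\delta=3-p$, $b=5\alpha^2/4>2$ and $\Omega=\sqrt{b-1}$. Then $\operatorname{tr}=\delta$ and $\det=\Omega^2+\delta(1-2b/5)$. So a pair of eigenvalues crosses the imaginary axis at $\delta=0$. We compute the cubic coefficient there. With $r=2+x_0$, the relevant terms of \eqref{eq:quotient} are
\begin{align*}
\dot x_0&=-2x_0+\tfrac14(x_2^2-3x_1^2)+\dots,\\
\dot x_1&=-x_1+\tfrac\alpha2x_2-2x_0x_1,\\
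\dot x_2&=-\tfrac{5\alpha}2x_1+x_2-x_0(x_2+\alpha x_1)+\tfrac\alpha4x_1(x_1^2+x_2^2)+\dots.
\end{align*}
Introduce a complex coordinate $z$ by $(x_1,x_2)=2\Re\big(z(\alpha/2,\,1+i\Omega)\big)$, that is,
\[
z=\frac{(i\Omega-1)x_1+\alpha x_2/2}{i\alpha\Omega}.
\]
The centre manifold is
\[
x_0=\frac b{10}|z|^2+2\Re\Big(\frac{1+4i\Omega}{20}z^2\Big)+O(|z|^4).
\]
On it the equation for $z$ has no quadratic terms. The coefficient $c_1$ of $|z|^2z$ satisfies
\[
2i\Omega c_1=\frac b{10}\Big(1-\frac{2b}5-3i\Omega\Big)+\frac{1+4i\Omega}{20}\Big(1-\frac{2b}5-i\Omega\Big)+\frac b{10}\Big(2+\frac{8b}5+2i\Omega\Big).
\]
The three summands come from the two parts of $x_0$ and from the explicit cubic term. Thus
\[
c_1=\frac3{200}\Big(5-6b-i\,\frac{4b^2+16b-5}\Omega\Big),\qquad\Re c_1<0.
\]
By the classical Hopf theorem, for small $\delta>0$ there is a continuous family of linearly stable cycles, with $|z|^2\sim\delta/(2|\Re c_1|)$. Their frequency is
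\[
\Omega_2=\Omega+\frac{\delta}{2\Omega}\Big(1-\frac{2b}5-\frac{4b^2+16b-5}{6b-5}\Big)+o(\delta).
\]
The last fraction exceeds $1$, so the bracket is negative. We can therefore choose $p_1<p_2<3$ close to $3$ with $\Omega_2(p_1)\ne\Omega_2(p_2)$.
\end{proof}

\end{document}
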